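# A short proof of the PBW theorem for K-theoretic Hall algebras of symmetric quivers with potential

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $Q$ be a finite symmetric quiver with potential $W$. Pădurariu's PBW theorem [P1, Theorems 1.6 and 7.1] states that the K-theoretic Hall algebra $\mathrm{KHA}(Q,W)$ has a filtration whose associated graded is a deformed symmetric algebra. The generators lie in the K-groups of certain window categories. This is the K-theoretic analogue of a theorem of Davison and Meinhardt [DM].

**Previous results.** The theorem has two halves.

The first half decomposes the algebra into products of windows. It is proved in [P1, P2], following Špenko and Van den Bergh [SV]. Its simplest known form is due to Bu, Pădurariu and Toda [BPT], who index the summands by increasing slopes and order them by a quadratic norm. See also [PT2], [N] and [ZZ].

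The second half splits the K-group of a window into symmetric products of generators. The revised paper [P2, Theorem 1.2] proves this rationally, and only for the image of $\mathrm{KHA}(Q,W)$ in the shuffle algebra $\mathrm{KHA}(Q,0)$. The three-loop quiver is studied in [PT1], and [BPT, §1.1] describes such a refinement as expected. I know of no complete proof for the whole algebra with an arbitrary potential.

**What is new.** I give a short proof for every $(Q,W)$. It covers the whole algebra, its idempotent-complete variant, and the quotient treated in [P2].

The statement in [P1] is false as printed, for two independent reasons (§6).

* It assumes a Künneth formula, which can fail. Parts (a) and (b) of the Theorem below need no such assumption. Part (c) is the original form, valid whenever the Künneth formula holds.
* Its space of generators, the kernel of a symmetrized coproduct, is too small even when $W=0$. I enlarge it to a generalized kernel.

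The proof needs no $(r,p)$-invariants, trees of partitions, admissible sets, comparison morphisms between Hall products, or localization theorems. After the first half, everything follows from one Mackey formula and linear algebra. The outside inputs are the Borel–Weil–Bott theorem, Koszul complexes and the projective bundle theorem.

**Credit.** Proposition 2 is the known first half. I prove it to keep the paper self-contained, using the resolutions of [SV] and the order of [BPT]. Leading-term coproducts, and their compatibility with products under further hypotheses, appear in [N, P2, PT1]. Twisted Hall products appear in [LSV, ZZ]. Section 5 adapts classical Hopf algebra arguments: the coradical filtration has a commutative associated graded, and Adams operators detect generators (see [AL]).

## 2. Definitions and statement

All K-groups and representation rings have rational coefficients. "Generated" means generated as a thick subcategory.

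### 2.1. The potential

Let $\mathcal C$ be a $\mathbb C[t]$-linear pretriangulated dg category. Let $\mathcal C_0$ be the category of derived $\mathbb C[t]/(t)$-modules in $\mathcal C$. Let $\mathrm{Sg}(\mathcal C)$ be its quotient by the subcategory generated by induced modules, and put
$$K(\mathcal C)=K_0(\mathrm{Sg}(\mathcal C)).$$

Suppose $\mathcal C=\mathrm{Perf}(V/G)$ for a representation $V$, with $t$ acting by an invariant function. Then $\mathcal C_0$ is the bounded coherent derived category of the derived zero fibre, and $\mathrm{Sg}(\mathcal C)$ is its category of singularities. We write $K(V/G)$ for $K(\mathcal C)$.

Linear functors preserve modules and induced modules. Hence:

**(K)** $K$ is functorial for linear exact functors and additive on exact triangles of such functors. It commutes with direct sums and increasing unions. It has natural, associative and symmetric external products $\boxtimes$, under which potentials add.

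All our stacks map compatibly to $\mathbb A^1$ by $\operatorname{Tr}W$. So all pullbacks, pushforwards, tensor products and adjunction maps below are linear.

The proof uses only (K). It therefore applies equally if $\mathrm{Sg}$ is idempotent-completed. It also applies if $K(\mathcal C)$ is replaced by the image of $K_0(\mathcal C_0)\to K_0(\mathcal C)$, which gives the algebra of [P2].

### 2.2. The Hall product

Let $I$ be the vertex set, and let $n_{ij}=n_{ji}$ be the number of arrows $i\to j$. For $d,e\in\mathbb N^I$ put
$$|d|=\sum_i d^i,\qquad c(d)^i=\sum_j n_{ij}d^j-d^i,\qquad \varepsilon(d,e)=(-1)^{c(d)\cdot e}.$$
Fix any $\delta\in\mathbb R^I$ and put $\kappa(d)=\delta-c(d)/2$.

For a sequence $\mathbf d=(d_1,\dots,d_k)$ of nonzero dimension vectors, let $V/G$ be the product of the stacks of representations of dimensions $d_i$. Let $T\subset G$ be the diagonal torus. Identify its real weights and coweights by the standard inner product.

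A vector is *dominant* if it is nondecreasing along each general linear factor. Let $\rho$ be half the sum of the positive roots. The letter $\alpha$ denotes roots of $G$, and $\beta$ denotes weights of $V$, with multiplicity. Since $Q$ is symmetric, the multiset of the $\beta$ is stable under negation.

Write $z^\chi$ for the character of weight $\chi$. We allow formal twists by real weights, which only shift the labels of weights. View $\kappa=(\kappa(d_1),\dots,\kappa(d_k))$ as a real combination of determinant characters, and put
$$\mathcal D(\mathbf d)=z^\kappa\,\mathrm{Perf}(V/G),\qquad H(\mathbf d)=K(\mathcal D(\mathbf d)),\qquad H=\bigoplus_{d\in\mathbb N^I}H(d),$$
where $H(0)=\mathbb Q$. Thus $H$ is the vector space $\mathrm{KHA}(Q,W)$.

Let $\Gamma(\chi)$ be the irreducible representation of highest weight $\chi$. The category $\mathcal D(\mathbf d)$ is generated by the bundles
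$$E_\xi=z^\kappa\,\Gamma(\chi)\otimes\mathcal O_V,\qquad \xi=\chi+\rho+\kappa .$$
We call $\xi$ an *exponent*. The exponents are the strictly dominant points of a translate of the weight lattice.

A real vector $\lambda$ gives the usual correspondence
$$V^\lambda/G^\lambda\xleftarrow{\ u\ }V^{\lambda\le0}/G^{\lambda\le0}\xrightarrow{\ p\ }V/G .$$
Put $N_\lambda=\frac12\sum_{\langle\lambda,\beta\rangle>0}\beta$ and $\rho_\lambda=\frac12\sum_{\langle\lambda,\alpha\rangle>0}\alpha$, and define
$$m_\lambda(E)=p_*u^*(z^{N_\lambda-\rho_\lambda}E),\qquad r_\lambda(E)=z^{\rho_\lambda-N_\lambda}E|_{V^\lambda/G^\lambda}.$$

If $\lambda$ is dominant, its level sets, taken in increasing order, split each $d_i$ into parts. This gives a *refinement* $\mathbf e$ of $\mathbf d$. The functors $m_\lambda:\mathcal D(\mathbf e)\to\mathcal D(\mathbf d)$ and $r_\lambda:\mathcal D(\mathbf d)\to\mathcal D(\mathbf e)$ depend only on $\mathbf e$. They are transitive under further refinement.

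The scalars in each block of $G^\lambda$ act trivially on $V^\lambda$. So $\mathcal D(\mathbf e)$ is graded by the pairing of weights with $\lambda$. We write $[\,\cdot\,]_\gamma$ for the component of $\lambda$-degree $\gamma$.

For the refinement $(d,e)$ of $d+e$ we have $N_\lambda-\rho_\lambda=(-c(e)/2,\,c(d)/2)$. Let $q^a$ denote tensoring with $\bigotimes_i\det_i^{a^i}$, and let a dot denote the Hall product of [P1]. For $x\in H(d)$ and $y\in H(e)$ we get
$$x*y:=m(x\boxtimes y)=x\cdot(y\,q^{c(d)}).\tag{1}$$
Substituting $yq^{-c(d)}$ for $y$ turns the relation $x*y=\varepsilon(d,e)\,y*x$ into
$$x\cdot y=\varepsilon(d,e)\,(y\,q^{-c(d)})\cdot(x\,q^{c(e)}).$$
This is the deformed commutation relation of [P1], with its sign, in our convention for weights. We work with $*$, for which the deformed symmetric algebra becomes a free $\varepsilon$-commutative algebra $\mathrm{Sym}_\varepsilon$.

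### 2.3. Windows

Let $Z=\sum_\beta[0,\beta/2]$, a Weyl-invariant polytope. Let $Z^\nu$ be the corresponding polytope for $V^\nu$.

**Lemma 1.** *Let $\nu$ be dominant. Let $J$ range over submultisets of $\{\beta:\langle\nu,\beta\rangle>0\}$, and write $\beta_J$ for the sum of $J$.*

1. *The maximum of $\langle\nu,\cdot\rangle$ on $Z$ is $\langle\nu,N_\nu\rangle$, attained exactly on $Z^\nu+N_\nu$. Moreover $Z^\nu+N_\nu-\beta_J\subset Z$.*
2. *The top $\nu$-degree of $r_\nu E_\xi$ is $\langle\nu,\xi-N_\nu\rangle$, and the component of that degree is $E_{\xi-N_\nu}$.*
3. *$m_\nu E_\eta$ has a finite filtration with one piece for each $J$. That piece is zero or a shift of some $E_\xi$ with $\xi$ Weyl conjugate to $\eta+N_\nu-\beta_J$. If $\eta+N_\nu$ is strictly dominant, the first step, $J=\varnothing$, is the map $E_{\eta+N_\nu}\to m_\nu E_\eta$ adjoint to projection onto the top $\nu$-weight space.*

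*Proof.* For (1), maximize on each segment. For the inclusion, replace $\beta/2$ by $(-\beta)/2$ for each $\beta\in J$.

For (2), the top $\nu$-weight space of $\Gamma(\chi)$ is the irreducible $G^\nu$-module of highest weight $\chi$.

For (3), write the irreducible $G^\nu$-module as induced from a character of the Borel subgroup. Take the Koszul resolution of $V^{\nu\le0}\subset V$. Its terms are filtered by the characters $z^{-\beta_J}$. Now apply Borel–Weil–Bott. ∎

A *letter* is a pair $(d,\mu)$ with $d\ne0$ and *slope* $\mu\in\mathbb R$. For a *word* $\mathbf a=(d_1,\mu_1)\cdots(d_k,\mu_k)$, let $\lambda_{\mathbf a}$ be the vector equal to $\mu_i$ on the $i$-th block. Put
$$\|\mathbf a\|^2=|\lambda_{\mathbf a}|^2=\sum_i|d_i|\mu_i^2 .$$
The word is *increasing* if $\mu_1<\dots<\mu_k$.

The *window* $\mathcal N(\mathbf a)\subset\mathcal D(\mathbf d)$ is generated by the $E_\xi$ with $\xi\in Z+\lambda_{\mathbf a}$. Put $B(\mathbf a)=K(\mathcal N(\mathbf a))$.

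A *refinement* $\mathbf b$ of $\mathbf a$ splits each letter into a *group* of consecutive letters of the same slope. Suppose it is given by a dominant $\nu$. By Lemma 1, $m_\nu$ maps $\mathcal N(\mathbf b)$ to $\mathcal N(\mathbf a)$, and
$$r_\nu\,\mathcal N(\mathbf a)\ \text{ has $\nu$-degree at most }\ \langle\nu,\lambda_{\mathbf a}\rangle,\tag{2}$$
with the component of that degree lying in $\mathcal N(\mathbf b)$. Taking this component defines $\Delta_{\mathbf b}$, so we have maps
$$m:B(\mathbf b)\to B(\mathbf a),\qquad \Delta_{\mathbf b}:B(\mathbf a)\to B(\mathbf b).$$
Equivalently, $\Delta_{\mathbf b}$ is the part of $r_\nu$ on which the scalars of each letter $(e,\mu)$ act with weight $\mu|e|$. Hence it is independent of $\nu$ and transitive.

The group $S_k$ permutes the $k$ factors of a product. We always include the sign $\varepsilon(d,e)$ when factors of dimensions $d$ and $e$ are exchanged.

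### 2.4. The theorem

Define an operator on $B(\mathbf a)$ by
$$\Psi=\sum_{\mathbf b}m\,(1+s_{\mathbf b})\,\Delta_{\mathbf b}.$$
Here $\mathbf b$ runs over the refinements that split exactly one letter in two, and $s_{\mathbf b}$ exchanges the two new letters. Put
$$P(\mathbf a)=\bigcup_j\ker\Psi^j,\qquad P^{[k]}=\bigoplus_{\mathbf a\text{ of length }k}P(\mathbf a),\qquad P=P^{[1]}.$$
The operator $\Psi$ commutes with permutations and is a derivation for $\boxtimes$. So $S_k$ acts on $P^{[k]}$, and $P^{[k]}\boxtimes P^{[l]}\subset P^{[k+l]}$.

The *depth filtration* on $B(\mathbf a)$ is the finite filtration
$$B_n(\mathbf a)=\{x:\ \Delta_{\mathbf b}x=0\text{ for every refinement $\mathbf b$ with more than $n$ letters}\}.$$
The trivial refinement is allowed here. We write $\operatorname{gr}B(\mathbf a)$ and $\operatorname{gr}P(\mathbf a)$ for the associated graded spaces.

For $h\in\mathbb R_{\ge0}\times\mathbb N$, ordered lexicographically, put
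$$F_hH=\sum_{(\|\mathbf a\|^2,\,n)\le h}m\,B_n(\mathbf a).$$

**Theorem.** *Let $Q$ be any finite symmetric quiver, $W$ any potential, and $\delta\in\mathbb R^I$.*

**(a)** *Multiplication is an isomorphism of vector spaces $\bigoplus_{k\ge0}(P^{[k]})^{S_k}\to H$.*

**(b)** *$F$ is an algebra filtration of $(H,*)$, and multiplication induces an isomorphism of $\varepsilon$-commutative algebras*
$$\bigoplus_{k\ge0}(\operatorname{gr}P^{[k]})_{S_k}\ \xrightarrow{\ \sim\ }\ \operatorname{gr}^FH .$$

**(c)** *Suppose all Künneth maps $H(d_1)\otimes\dots\otimes H(d_k)\to H(d_1,\dots,d_k)$ are bijective. Then $P^{[k]}=P^{\otimes k}$ and*
$$\operatorname{gr}^FH\cong\mathrm{Sym}_\varepsilon(\operatorname{gr}P)\cong \mathrm{Sym}_\varepsilon(P).$$

The last isomorphism uses a splitting of the finite filtration on each $P(d,\mu)$.

## 3. Decomposition by slopes

Fix $\mathbf d$. The level sets and values of a dominant $\lambda$ form a word $\mathbf a_\lambda$. If $\mathbf d=(d)$, these are exactly the increasing words of total dimension $d$.

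**Proposition 2.** *The maps $m_\lambda$ give an isomorphism*
$$\bigoplus_{\lambda\text{ dominant}}B(\mathbf a_\lambda)\xrightarrow{\ \sim\ }H(\mathbf d).$$
*Suppose $x$ comes from the subcategory generated by the $E_\xi$ with $\operatorname{dist}(\xi,Z)\le\ell$. Then its $\lambda$-component is zero if $|\lambda|>\ell$, and is $[r_\lambda x]_{\ell^2}$ if $|\lambda|=\ell$.*

*Proof.* For an exponent $\xi$, let $y$ be the nearest point of $Z$, and put $\lambda(\xi)=\xi-y$. A point $y\in Z$ is nearest to $y+\lambda$ exactly when it maximizes $\langle\lambda,\cdot\rangle$ on $Z$. So Lemma 1(1) gives
$$\lambda(\xi)=\lambda\iff\xi-N_\lambda\in Z^\lambda+\lambda .$$
For such a $y$ and any root $\alpha$,
$$0\le\langle\lambda,y-s_\alpha y\rangle=\langle\lambda,\alpha\rangle\langle y,\alpha\rangle .$$
Thus $\langle y+\lambda,\alpha\rangle$ has the sign of $\langle\lambda,\alpha\rangle$ whenever the latter is nonzero. It follows that $\lambda(\xi)$ is dominant. It also follows that, for dominant $\lambda$, the map $\xi\mapsto\xi-N_\lambda$ is a bijection from the exponents with $\lambda(\xi)=\lambda$ to those of the generators of $\mathcal N(\mathbf a_\lambda)$.

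List the values of $\lambda(\xi)$ as $\lambda_1,\lambda_2,\dots$ in order of nondecreasing norm. This is possible because a bounded set contains finitely many exponents. Let $\mathcal C_n$ be generated by the $E_\xi$ with $\lambda(\xi)\in\{\lambda_1,\dots,\lambda_n\}$.

Fix $\lambda=\lambda_n$ and put $\tau=[r_\lambda(\cdot)]_{|\lambda|^2}$. If $|\lambda(\xi)|\le|\lambda|$, then
$$\langle\lambda,\xi-N_\lambda\rangle\le\langle\lambda,\lambda(\xi)\rangle\le|\lambda|^2,\tag{3}$$
with equality throughout exactly when $\lambda(\xi)=\lambda$. By Lemma 1(2), $\tau$ maps $\mathcal C_n$ to $\mathcal N(\mathbf a_\lambda)$ and kills $\mathcal C_{n-1}$.

Let $\lambda(\xi)=\lambda$ and $J\ne\varnothing$. The point $y-\beta_J$ lies in $Z$ but does not maximize $\lambda$. So it is not the nearest point to $\xi-\beta_J$, and $\operatorname{dist}(\xi-\beta_J,Z)<|\lambda|$. By Lemma 1(3),
$$\operatorname{cone}(E_\xi\to m_\lambda\tau E_\xi)\in\mathcal C_{n-1}.\tag{4}$$
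In particular $m_\lambda$ maps $\mathcal N(\mathbf a_\lambda)$ to $\mathcal C_n$.

Next, $\tau$ is left adjoint to $m_\lambda$ on these categories. Indeed, take generators $E\in\mathcal C_n$ and $E'\in\mathcal N(\mathbf a_\lambda)$. Then $\mathrm{RHom}(E,m_\lambda E')$ is computed by the Chevalley–Eilenberg complex
$$\big(\Lambda^\bullet\mathfrak u^\vee\otimes\mathcal O(V^{\lambda\le0})\otimes U\big)^{G^\lambda}.$$
Here $\mathfrak u$ is the Lie algebra of the unipotent radical of $G^{\lambda\le0}$, and $U$ is the space of linear maps between the fibres of $r_\lambda E$ and $E'$. All three factors have nonnegative $\lambda$-weights, the last by (3). Only their weight-zero parts contribute to the invariants. So restriction to $V^\lambda/G^\lambda$ identifies this complex with $\mathrm{RHom}(\tau E,E')$.

The map in (4) corresponds to the identity, so it is the unit. Applying $\tau$ to (4) shows that $\tau m_\lambda\cong\mathrm{id}$. The fibre $\phi$ of the unit is a linear functor $\mathcal C_n\to\mathcal C_{n-1}$, equal to the identity on $\mathcal C_{n-1}$.

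By (K), $\mathrm{id}=\phi+m_\lambda\tau$ on $K(\mathcal C_n)$. So $K(\mathcal C_{n-1})\oplus B(\mathbf a_\lambda)\to K(\mathcal C_n)$ is surjective. Applying $\tau$ and then $\phi$ shows that it is injective. Taking the union over $n$ gives the decomposition.

Finally, (3) and (4) show that $\tau$ kills every other summand of norm at most $|\lambda|$. This gives the last assertion. ∎

Taking $\lambda=\lambda_{\mathbf a}$ shows that $B(\mathbf a)\to H(\mathbf d)$ is injective for every word $\mathbf a$ with dimensions $\mathbf d$.

## 4. The Mackey formula

Let dominant vectors $\lambda$ and $\nu$ define refinements $\mathbf e$ and $\mathbf e'$ of $\mathbf d$. Consider matrices $A=(a_{ij})$ of dimension vectors with row sums $e_i$ and column sums $e'_j$. We require $a_{ij}=0$ unless $e_i$ and $e'_j$ are parts of the same entry of $\mathbf d$.

The nonzero entries of $A$ refine $\mathbf e$ when read by rows, and refine $\mathbf e'$ when read by columns. Let $s_A$ be the signed permutation from the first order to the second. Let $m_A$ multiply within each column.

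Give each entry of column $j$ the value of $\nu$ on $e'_j$. This defines a $G^\lambda$-dominant Weyl conjugate $\nu_A$ of $\nu$. Put $r_A=r_{\nu_A}$.

**Proposition 3.** *Let $x\in H(\mathbf e)$. If every $r_Ax$ has $\nu_A$-degree at most $\gamma$, then*
$$[r_\nu m_\lambda x]_\gamma=\sum_A m_A\,s_A\,[r_Ax]_\gamma .$$

*Proof.* We extend scalars to $R(T)$, where the formula has a single term. Put
$$\widetilde K(V/G)=R(T)\otimes_{R(G)}K(V/G),\qquad D_G=\prod_{\alpha>0}(z^{\alpha/2}-z^{-\alpha/2}).$$
The map $x\mapsto D_Gx$ from $K(V/G)$ to $\widetilde K(V/G)$ is injective. Up to a nonzero scalar, a left inverse antisymmetrizes the first factor and divides by $D_G$.

The projective bundle theorem [O] says that $\mathrm{Perf}$ of a $\mathbb P^{n-1}$-bundle has a semiorthogonal decomposition, linear over the base, into $n$ twists of $\mathrm{Perf}$ of the base. Apply it to the bundles of full flags over $V/G$ and over $V/G^{\lambda\le0}$, which have the same total space. Since $R(T)$ is free over $R(G^\lambda)$, we obtain
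$$K(V/G^{\lambda\le0})=R(G^\lambda)\otimes_{R(G)}K(V/G)$$
for every $\lambda$, dominant or not.

Let $i:V^{\lambda\le0}/G^{\lambda\le0}\to V/G^{\lambda\le0}$ be the inclusion. Extending $z^{N_\lambda}i_*u^*$ and $z^{-N_\nu}(\cdot)|_{V^\nu}$ linearly over $R(T)$ gives maps
$$\widetilde m_\lambda:\widetilde K(V^\lambda/G^\lambda)\to\widetilde K(V/G),\qquad \widetilde r_\nu:\widetilde K(V/G)\to\widetilde K(V^\nu/G^\nu).$$
We need three identities.

First, by the projection formula and Borel–Weil–Bott, pushforward from $V/G^{\lambda\le0}$ to $V/G$ acts on the factor $R(G^\lambda)$ by
$$f\mapsto\sum_w w\Big(f\Big/\prod_{\langle\lambda,\alpha\rangle>0}(1-z^{-\alpha})\Big).$$
Here $\lambda$ is dominant, and $w$ runs over the *shuffles*: the Weyl group elements that are increasing on each block of $\lambda$ at each vertex. Clearing denominators gives
$$D_G\,m_\lambda x=\sum_w\operatorname{sgn}(w)\,\widetilde m_{w\lambda}(D_{G^{w\lambda}}\,wx).\tag{5}$$
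In this formula $wx$ is the transport of $x$ to $V^{w\lambda}/G^{w\lambda}$, without signs.

Second, for dominant $\nu$ the definitions give
$$\widetilde r_\nu(D_Gx)=\prod_{\langle\nu,\alpha\rangle>0}(1-z^{-\alpha})\cdot D_{G^\nu}\,r_\nu x.\tag{6}$$

Third, for every $\lambda$,
$$\widetilde r_\nu\widetilde m_\lambda=(-1)^{\#\{\beta\,:\,\langle\lambda,\beta\rangle>0>\langle\nu,\beta\rangle\}}\prod_{\langle\lambda,\beta\rangle\ne0,\ \langle\nu,\beta\rangle>0}(1-z^{-\beta})\cdot\widetilde m_\lambda\widetilde r_\nu .\tag{7}$$
On the right, $\widetilde r_\nu$ is taken in $V^\lambda$ and $\widetilde m_\lambda$ in $V^\nu$.

To prove (7), apply base change to the derived intersection of the linear subspaces $V^{\lambda\le0}$ and $V^\nu$. By the Koszul complex, its cohomology sheaves are the exterior powers of $(V/(V^{\lambda\le0}+V^\nu))^\vee$ on the ordinary intersection. Truncation therefore filters the composite functor by linear functors. By (K), restricting $i_*u^*$ to $V^\nu$ produces the excess factor $\prod(1-z^{-\beta})$, taken over $\langle\lambda,\beta\rangle>0$ and $\langle\nu,\beta\rangle\ne0$.

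The ratio of the twists $z^{N_\lambda}$ on the two sides turns each factor into $z^{\beta/2}-z^{-\beta/2}$. Replace $\beta$ by $-\beta$ whenever $\langle\nu,\beta\rangle<0$, which produces the sign. The ratio of the twists $z^{-N_\nu}$ then gives (7).

Now apply $\widetilde r_\nu$ to (5), and use (7) and (6). The products in (6) and (7) equal $1$ plus terms of negative $\nu$-degree. The maps $\widetilde m_{w\lambda}$ in $V^\nu$ preserve $\nu$-degree. So $r_\nu m_\lambda x$ has degree at most $\gamma$, and
$$D_{G^\nu}[r_\nu m_\lambda x]_\gamma=\sum_w\pm\,\widetilde m_{w\lambda}\big(D_{G^{w\lambda}\cap G^\nu}\,[r_\nu wx]_\gamma\big).$$
The sign is $\operatorname{sgn}(w)$ times the sign in (7) for $w\lambda$.

Intersecting the blocks of $w\lambda$ with those of $\nu$ assigns a matrix $A$ to each $w$. The shuffles with matrix $A$ are the products $w'w_A$. Here $w_A$ is the unique such shuffle with $w_A\lambda$ dominant for $G^\nu$, and $w'$ runs over the shuffles for $(G^\nu,w_A\lambda)$.

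By (5) for $G^\nu$, the sum over $w'$ is $\pm D_{G^\nu}m_A(w_A[r_Ax]_\gamma)$. Each pair of entries $a=a_{ij}$ and $a'=a_{i'j'}$ with $i<i'$ and $j>j'$ contributes $(-1)^{a\cdot a'}$ to $\operatorname{sgn}(w_A)$. It contributes $(-1)^{\sum n_{vv'}a^va'^{v'}}$ to the sign in (7). The product is $\varepsilon(a,a')$, so the total sign is that of $s_A$. Cancelling $D_{G^\nu}$ finishes the proof. ∎

By (2), the proposition applies to any two refinements $\mathbf b,\mathbf b'$ of a word $\mathbf a$. It gives
$$\Delta_{\mathbf b'}\,m\,x=\sum_A m_A\,s_A\,\Delta_Ax\qquad(x\in B(\mathbf b)),\tag{8}$$
where $\Delta_A$ splits the letters of $\mathbf b$ along the rows of $A$.

## 5. Proof of the Theorem

**Step 1: letters of different slopes commute up to terms of smaller norm.** Let $x\in B(\mathbf a)$ and $\ell=\|\mathbf a\|$. Let $\sigma$ sort the letters by slope, keeping letters of equal slope in their original order. We claim that
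$$mx-m\sigma x\in\sum_{\mathbf b\text{ increasing},\ \|\mathbf b\|<\ell}mB(\mathbf b).$$

By Lemma 1, $mx$ comes from generators whose exponents are Weyl conjugate to points of $Z+\lambda_{\mathbf a}$. These lie within distance $\ell$ of $Z$. By Proposition 2, it suffices to compute $[r_\nu mx]_{\ell^2}$ for dominant $\nu$ of norm $\ell$.

By (2), $r_Ax$ has degree at most $\langle\nu_A,\lambda_{\mathbf a}\rangle$. By Cauchy–Schwarz, this is less than $\ell^2$ unless $\nu_A=\lambda_{\mathbf a}$. So only one pair $(\nu,A)$ contributes in Proposition 3: the one that puts each letter in the column of its own slope. For this pair $r_A$ is the identity and $s_A=\sigma$. The claim follows.

**Step 2: letters of equal slope commute up to terms of smaller depth.** The maps $\Delta$ preserve the depth filtration, by transitivity. So do the maps $m$, by (8), because a matrix has at least as many nonzero entries as columns.

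Let $\mathbf b$ refine $\mathbf a$, let $x\in B_n(\mathbf b)$, and let $\sigma$ permute letters within the groups of $\mathbf b$. Take a refinement $\mathbf b'$ of $\mathbf a$ with exactly $n$ letters. Only matrices with one nonzero entry in each column contribute to (8), so
$$\Delta_{\mathbf b'}mx=\sum_A s_A\Delta_Ax$$
over those matrices. Replacing $x$ by $\sigma x$ only permutes the rows of each $A$. Since $\varepsilon$ is bimultiplicative, the sum is unchanged. Hence
$$mx-m\sigma x\in B_{n-1}(\mathbf a).$$

**Step 3: the associated graded algebra.** Squared norms add under concatenation, and $B_n(\mathbf a)\boxtimes B_{n'}(\mathbf a')\subset B_{n+n'}(\mathbf a\mathbf a')$. So $F$ is an algebra filtration.

Sorting any word gives a refinement of a unique increasing word, of the same norm. By Steps 1 and 2, increasing words suffice in the definition of $F$. Proposition 2 now gives
$$\operatorname{gr}^FH=\bigoplus_{\mathbf a\text{ increasing}}\operatorname{gr}B(\mathbf a).\tag{9}$$
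The same two steps show that multiplication $\bigoplus_{\mathbf a}\operatorname{gr}B(\mathbf a)\to\operatorname{gr}^FH$, summed over all words, is invariant under permutations of letters. Thus the algebra map in (b) is well defined.

**Step 4: $P$ is a complement to the products.** Let $\mathbf a$ have $k$ letters. Let $\mathrm{Dec}_j\subset\operatorname{gr}B(\mathbf a)$ be the sum of the images of $m$ from refinements with at least $j$ letters. Put $\mathrm{Dec}(\mathbf a)=\mathrm{Dec}_{k+1}$. We claim that
$$\operatorname{gr}B(\mathbf a)=\operatorname{gr}P(\mathbf a)\oplus\mathrm{Dec}(\mathbf a).\tag{10}$$

By Step 2, $\Psi$ acts on $\operatorname{gr}B(\mathbf a)$ as $2\sum m\Delta$. Let $\mathbf b$ be a refinement with $j$ letters and groups of sizes $j_1,\dots,j_k$. Let $y\in\operatorname{gr}B(\mathbf b)$, and expand $\Psi my$ by (8).

A matrix with more than $j$ nonzero entries contributes an element of $\mathrm{Dec}_{j+1}$. Every other matrix selects a nonempty proper subset of one group, and contributes $2my$ by Step 2. Hence
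$$\Psi\,my\equiv2\sum_{i=1}^k(2^{j_i}-2)\,my\pmod{\mathrm{Dec}_{j+1}} .$$
The scalar is zero for $j=k$ and positive for $j>k$.

Both filtrations are finite. So $\Psi$ on $B(\mathbf a)$ is killed by a polynomial whose roots are nonnegative integers. On $\operatorname{gr}B(\mathbf a)$, the generalized eigenspaces with positive eigenvalue sum to $\mathrm{Dec}(\mathbf a)$. The projector onto $P(\mathbf a)$ is a polynomial in $\Psi$, so it preserves depth and induces the corresponding projector on $\operatorname{gr}B(\mathbf a)$. This proves (10).

**Step 5: there are no further relations.** For a word $\mathbf a$, consider
$$m:\bigoplus_{\mathbf b\text{ refining }\mathbf a}\operatorname{gr}P(\mathbf b)\longrightarrow\operatorname{gr}B(\mathbf a).$$
This map is surjective, by (10) and descending induction on the number of letters. By Step 2 it is invariant under permutations within groups. We show that it is injective on invariants.

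Suppose $(x_{\mathbf b})$ is a nonzero invariant element with $\sum mx_{\mathbf b}=0$. Choose $\mathbf b$ of minimal length $j$ with $x_{\mathbf b}\ne0$, and let its groups have sizes $j_1,\dots,j_k$. Apply $\Delta_{\mathbf b}$ to the relation and use (8).

Every matrix that contributes has $j$ columns and at least $j$ rows. If it has more than $j$ nonzero entries, its term lies in $\mathrm{Dec}(\mathbf b)$. Otherwise it is a permutation within groups, and its term is $x_{\mathbf b}$ by invariance. Therefore
$$j_1!\cdots j_k!\;x_{\mathbf b}\in\mathrm{Dec}(\mathbf b),$$
which contradicts (10).

Over $\mathbb Q$, invariants and coinvariants agree. Summing over increasing words $\mathbf a$ and using (9) proves (b).

The map in (a) is filtered, and it is bijective on associated graded spaces by (b). In each dimension the filtrations are exhaustive and have finitely many jumps below any given index. So the map is bijective, which proves (a).

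**Step 6: the Künneth case.** The Künneth map respects the direct sums of Proposition 2. If it is bijective, then
$$B(a_1\cdots a_k)=B(a_1)\otimes\dots\otimes B(a_k)$$
for all letters $a_i$. The operator $\Psi$ is the sum of the operators on the factors, and these have nonnegative eigenvalues. Hence $P(a_1\cdots a_k)=\bigotimes_iP(a_i)$.

The maps $\Delta_{\mathbf b}$ embed $\operatorname{gr}_nB(a_i)$ in the sum of the $B(\mathbf b)$ over refinements of length $n$. The tensor product of these embeddings factors through $\operatorname{gr}B(a_1\cdots a_k)$. So $\bigotimes_i\operatorname{gr}B(a_i)\to\operatorname{gr}B(a_1\cdots a_k)$ is injective, and depth is the tensor product filtration.

Thus $\operatorname{gr}P^{[k]}=(\operatorname{gr}P)^{\otimes k}$, and (c) follows from (b). ∎

## 6. Comparison with the statement in [P1]

**The windows.** The sum $\bigoplus_\mu\mathcal N(d,\mu)$ is the category $\mathbb M(d;\kappa(d))$ of [P2]. In any fixed dimension and central weight, each window of [P1] or [P2] occurs for a suitable $\delta$.

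In [P1], the singularity category of a window $\mathcal N$ is the quotient of $\mathcal N_0$ by its perfect objects. This equals $\mathrm{Sg}(\mathcal N)$. Indeed, the proof of Proposition 2 gives linear retractions $\mathcal C_n\to\mathcal N$ for all large $n$. Applying them shows that the perfect objects of $\mathcal N_0$ are generated by modules induced from $\mathcal N$.

For one vertex, our windows are exactly those of [P1]. Tensoring with $q^a$ permutes them. It changes $\|\mathbf a\|^2$ by an amount that depends only on the total dimension and weight. So by (1) the untwisted product also descends to $\operatorname{gr}^FH$, and (c) gives the deformed symmetric algebra in its original presentation.

For several vertices, $q^{c(d)}$ generally moves the centre of a window. The deformed relation then makes sense only if the centres may vary, as they do in [P2]. Our $\kappa$ and $*$ record this variation.

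**The generating categories.** Let $\mathbb M(d,\mu)\subset\mathrm{Sg}(\mathcal N(d,\mu))$ consist of the objects whose class lies in $P(d,\mu)$. By Thomason [T], the objects with class in a given subgroup of $K_0$ form a dense subcategory whose $K_0$ is that subgroup. So $P=\bigoplus K_0(\mathbb M(d,\mu))$, as in the original formulation.

The space used in [P1] is the joint kernel of the symmetrized coproducts. With our signs it lies in $\ker\Psi\subset P$. By (a), no proper subspace of $P$ has symmetrized monomials spanning $H$.

**The bottom of the filtration.** In [P1] the generators form the bottom of a filtration built from a partial order on monomials. We can arrange this by reindexing. Let $H^{(k)}$ be the $k$-th summand in (a), for $k\geq 1$. Declare $(h',k')<(h,k)$ if $h'<h$ and either $k\ge2$ or $k'=1$. Put
$$F'_{(h,k)}=\sum_{(h',k')\le(h,k)}F_{h'}H\cap H^{(k')}.$$
By (b), this filtration of $\bigoplus_{d\neq0}H(d)$ is multiplicative and has the same associated graded algebra as $F$. Its steps with $k=1$ form an initial segment whose union is $P$. I do not claim that $P$ is closed under commutators.

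The next two examples show that both corrections are needed.

**Example 1: the Künneth hypothesis in (c) cannot be dropped.** Take one vertex with one loop $x$, and $W=x^2$. The integral Grothendieck group of $D_{\rm sg}(\mathbb C[x]/x^2)$ is $\mathbb Z/2$, so $H(1)=0$.

Each nonzero window in dimension $2$ is generated by a single power of the determinant. It is therefore $\mathrm{Perf}\,\mathbb C[\operatorname{tr},\det]$ with potential $\operatorname{tr}^2-2\det$. This function has no critical point, so $B(2,\mu)=0$. Hence the deformed symmetric algebra vanishes in dimension $2$.

But $K_0(D_{\rm sg}(\mathbb C[x,y]/(x^2+y^2)))$ has rank one. So $H(2)\neq0$ by Proposition 2. (A different failure of the Künneth formula is given in [ZZ, Example 1.3].)

**Example 2: the generators of [P1] are too few.** Take three vertices, no loops, two arrows in each direction between each pair, and $W=0$. Consider dimension $(1,1,1)$ and central weight zero.

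The K-group of the window has a basis indexed by the $19$ lattice points of the hexagon whose vertices are the permutations of $(2,0,-2)$. The symmetrized coproducts vanish when the coefficients along each edge are the negatives of those along the translated opposite edge. These conditions link the six vertices in two cycles of length three, so all vertex coefficients vanish. They also impose three conditions on the six midpoints. The joint kernel therefore has dimension $19-6-3=10$.

By the Koszul formula for the product, the quotient of this graded piece of $H$ by all products is
$$\mathbb Q[a^{\pm1},b^{\pm1}]/(f^2g^2,\ f^2h^2,\ g^2h^2),\qquad f=1-a,\quad g=1-b,\quad h=1-ab .$$
The three relations lie in $\mathfrak m^4$, where $\mathfrak m=(f,g)$. Reducing modulo $\mathfrak m^5$ shows that the quotient has dimension at least $15-3=12$. So ten generators in this degree cannot suffice.
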